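\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\Sh}{\mathcal S}
\newcommand{\FPC}{\textsf{FPC}}
\newcommand{\LA}{\textsf{LA}_{\Z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sym}{Sym}

\title{Linear algebra over the integers\\ does not capture polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

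\begin{document}
\maketitle

\begin{abstract}
We show that local consistency combined with linear algebra over the integers does not decide graph isomorphism. For every $k$, we construct two non-isomorphic graphs that are not distinguished by the cohomological $k$-Weisfeiler--Leman algorithm of \'O~Conghaile. They also agree on all $k$-variable sentences of infinitary counting logic extended with ranks over all fields, Smith normal forms, and solvability of linear equations over $\Z$ and over every $\Z_N$. The graphs can be told apart in polynomial time, so fixed-point logic with all these operators does not capture polynomial time. This extends the separations of Lichter and of Dawar, Gr\"adel, and Lichter from fields to the integers.

The proof uses local consistency as a reduction, following Dalmau and Opr\v{s}al. An isomorphism between our graphs is obstructed either modulo~2 or modulo~3. The sign of a permutation decides which, and no bounded set of vertices determines that sign.
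\end{abstract}

\section{Introduction}

How much algebra must be added to local reasoning before it recognises isomorphic graphs? A full answer is out of reach. It could yield a polynomial-time isomorphism test, and it bears on the question of Chandra and Harel \cite{CH82} and Gurevich \cite{Gur88} whether there is a logic for polynomial time. One can nevertheless test the natural candidates. This paper rules out the candidate that adds linear algebra over the integers.

Local reasoning about isomorphism is formalised by the Weisfeiler--Leman algorithm and by fixed-point logic with counting, \FPC. Cai, F\"urer, and Immerman \cite{CFI92} showed that both fail on graphs that encode linear equations modulo~2; see also Atserias, Bulatov, and Dawar \cite{ABD09}. This led to \emph{rank logic} \cite{DGHL09,GP19}, to the \emph{invertible-map equivalences} of Dawar and Holm \cite{DH17}, and to a logic of Dawar, Gr\"adel, and Pakusa \cite{DGP19} that contains all linear-algebraic operators over finite fields. Lichter \cite{Lic23} separated rank logic from polynomial time, and Dawar, Gr\"adel, and Lichter \cite{DGL23} extended the separation to all these operators. Their structures encode equations over the rings $\Z_{2^i}$. Such equations are easily solved by linear algebra over $\Z$, which leaves two problems.

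The first concerns the \emph{cohomological Weisfeiler--Leman algorithm} of \'O~Conghaile \cite{OC22}. It alternates local consistency with solving systems of equations over $\Z$, runs in polynomial time for each fixed level $k$, and distinguishes Cai--F\"urer--Immerman structures over every ring $\Z_N$. Does some fixed level decide graph isomorphism? To our knowledge, no family of graphs was known on which every fixed level fails.

The second is the corresponding problem in logic. Solvability of equations over rings and Abelian groups has been studied as an operator since \cite{DGHKP13}. Does \FPC{} capture polynomial time once it can perform linear algebra over $\Z$, and hence modulo all integers at once?

Our starting point is the work of Dalmau and Opr\v{s}al \cite{DO24} on constraint satisfaction. They use local consistency as a \emph{reduction}: its output is a system of sets of local solutions, connected by restriction maps, which is handed to another solver. For equations modulo a prime $p$, these sets are affine spaces. The uniform distributions on them are compatible and have powers of $p$ as denominators, so they deceive a solver that works modulo any other prime \cite[Section~4.3]{DO24}. We arrange for one and the same output of local consistency to have this form for two different primes.

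\subsection*{Our contributions}

We answer both questions in the negative, with a single construction.

\subsubsection*{Isomorphism testing}

\begin{informal}[Theorem~\ref{thm:cohomological} informally]
For every $k$, there are non-isomorphic graphs that the cohomological $k$-Weisfeiler--Leman algorithm does not distinguish.
\end{informal}

The graphs have $2^{2^{O(k)}}$ vertices. Hence the algorithm needs level $\Omega(\log\log n)$ on graphs with $n$ vertices. We do not know whether this rate is optimal.

\subsubsection*{Logics for polynomial time}

We call a property of integer matrices \emph{linear-algebraic over $\Z$} if it cannot separate matrices that are simultaneously similar over the localisation $\Z_{(q)}$ for every prime $q$. This covers the operators of \cite{DGP19}, ranks over all fields, Smith normal forms, and solvability over $\Z$ and $\Z_N$.

\begin{informal}[Theorem~\ref{thm:logic} and Corollary~\ref{cor:ptime} informally]
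There is a polynomial-time decidable class of graphs that is not definable in any extension of \FPC{} by operators that are linear-algebraic over $\Z$.
\end{informal}

\subsubsection*{Hiding a disjunction}

The closest earlier work is that of Berkholz and Grohe \cite{BG17}. They combined solutions with denominators $2^e$ and $3^e$ into integer solutions, and so obtained lower bounds for Diophantine relaxations of isomorphism. Lichter and Pago \cite{LP25} used a disjunction of a system modulo~2 and a system modulo~3 to refute the conjecture of \cite{DO24} on $\Z$-affine consistency. Such a disjunction is vulnerable, because a local choice selects one of its two sides. Cohomological consistency fixes that choice before it solves equations, and it does solve the example of \cite{LP25}.

Our new ingredient is a disjunction whose selector is not local. An isomorphism between our graphs induces a permutation $g$ of a set of $d$ points. A system modulo~2 is solvable only if $g$ is even, and a system modulo~3 only if $g$ is odd. Yet whenever $k$ vertices are fixed and $d$ is large, some transposition changes the sign of $g$ without changing their images.

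The gadgets follow \cite{CFI92}. The system modulo~3 comes from the modular homology of the Boolean lattice, studied by Mnukhin and Siemons \cite{MS96}; we prove the one fact about it that we need. The use of characters in coprime characteristic in Section~\ref{sec:logic} is related to the use of Maschke's theorem in \cite{DGP19}.

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} defines the algorithm and the logic. Section~\ref{sec:graphs} constructs the graphs. Section~\ref{sec:local} describes their local solutions and proves the first theorem, and Section~\ref{sec:logic} proves the second. Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:local} proves a lemma on local solutions modulo~3, and Appendix~\ref{app:ptime} contains two routine arguments about polynomial time and fixed points.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected unless stated otherwise. We write $\binom Dj$ for the set of $j$-element subsets of $D$. The ring $\Z[1/p]$ consists of the rationals whose denominator is a power of $p$, and $\Z_{(q)}$ of those whose denominator is coprime to $q$.

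\subsection{The cohomological Weisfeiler--Leman algorithm}

A \emph{partial isomorphism} from $G$ to $H$ is an isomorphism between induced subgraphs. A \emph{$k$-family} $\Sh$ assigns to each $U\subseteq V(G)$ with $|U|\le k$ a set $\Sh(U)$ of partial isomorphisms with domain $U$, and is closed under restriction. The inverses of its members form a $k$-family $\Sh^{-1}$ from $H$ to $G$.

A member $s\in\Sh(U)$ with $|U|<k$ has the \emph{bijection property} if there is a bijection $h\colon V(G)\to V(H)$ such that $s\cup\{v\mapsto h(v)\}\in\Sh(U\cup\{v\})$ for every vertex $v$.

\begin{definition}\label{def:solution}
Let $\Lambda$ be a subring of $\mathbb Q$. A \emph{$\Lambda$-solution} of $\Sh$ is a collection of functions $r_V\colon\Sh(V)\to\Lambda$, for $|V|\le k$, such that
\[
  \sum_{s\in\Sh(V)}r_V(s)=1
  \qquad\text{and}\qquad
  \sum_{s\in\Sh(V),\ s|_{V'}=s'}r_V(s)=r_{V'}(s')
\]
for all $V'\subseteq V$ and $s'\in\Sh(V')$. It \emph{passes through} $s\in\Sh(U)$ if $r_U$ is the indicator function of $s$.
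\end{definition}

These are the equations of the Sherali--Adams and affine relaxations in \cite[Section~4]{DO24}.

The \emph{cohomological $k$-Weisfeiler--Leman algorithm} \cite{OC22} starts with the $k$-family of all partial isomorphisms. It repeatedly deletes a member $s$ of the current family $\Sh$, together with its extensions, if one of the following tests fails:
\begin{enumerate}
  \item $s$ has the bijection property (tested when its domain has fewer than $k$ vertices);
  \item some $\Z$-solution of $\Sh$ passes through $s$;
  \item some $\Z$-solution of $\Sh^{-1}$ passes through $s^{-1}$.
\end{enumerate}
It \emph{distinguishes} $G$ and $H$ if everything is deleted. A test that succeeds in a family also succeeds in every larger family. So the algorithm does not distinguish $G$ and $H$ if there is a non-empty $k$-family in which all tests succeed.

\subsection{Linear-algebraic quantifiers}

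A \emph{matrix family} is a finite sequence of square integer matrices with a common finite index set.

\begin{definition}
Two matrix families $(M_1,\dots,M_t)$ and $(M'_1,\dots,M'_t)$ are \emph{locally similar} if, for every prime $q$, there is a matrix $R$, invertible over $\Z_{(q)}$, with $M_iR=RM'_i$ for all $i$. A property of matrix families is \emph{linear-algebraic over $\Z$} if it is invariant under local similarity.
\end{definition}

\begin{example}
Reducing $R$ modulo $q$ shows that locally similar families are simultaneously similar over $\F_q$. Thus all operators of \cite{DGP19} are covered, as are ranks over any field. The Smith normal form of $M$ is determined by the $\Z_{(q)}$-modules $\operatorname{coker}(M)\otimes\Z_{(q)}$, so it is covered too.

To express solvability of $Mw=u$, let $N$ be the square matrix all of whose columns equal $u$. The system is solvable over $\Z$ if and only if $MW=N$ has a solution $W$ over $\Z_{(q)}$ for every $q$. This is a linear-algebraic property of $(M,N)$. Solvability modulo an integer is covered in the same way, one prime power at a time. Large entries can be given in binary, as $\sum_i2^iM_i$, and rectangular matrices can be padded with zeros.
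\end{example}

\begin{definition}
The logic $\LA^k$ has $k$ variables. Its formulae are built from equality and adjacency by negation, arbitrary conjunctions, counting quantifiers $\exists^{\ge t}$, and the following rule. If $Q$ is linear-algebraic over $\Z$ and $\bar x,\bar y$ are $\ell$-tuples consisting of $2\ell$ distinct variables, then
\[
  Q\,\bar x\bar y\,(\varphi_1,\dots,\varphi_t)
\]
is a formula that binds $\bar x$ and $\bar y$. It holds in $G$ if the 0-1 matrices defined by $\varphi_1,\dots,\varphi_t$, with rows $\bar x\in V(G)^\ell$ and columns $\bar y\in V(G)^\ell$, form a family with property $Q$.
\end{definition}

\section{Two systems that detect the sign of a permutation}\label{sec:graphs}

Fix $m\ge4$, and let $d=2m$, $D=\{1,\dots,d\}$, and $\Gamma=\Sym(D)$. Elements of $D$ are called \emph{points}.

\subsection{A system modulo 2}

Let $\iota(i,j)\in\F_2$ be $1$ if $i>j$ and $0$ otherwise. For $g\in\Gamma$ and $i\ne j$, let $\inv_g(i,j)=\iota(i,j)+\iota(gi,gj)$. This value is symmetric in $i$ and $j$, and it indicates whether $\{i,j\}$ is an inversion of $g$. Consider the following system over $\F_2$, with a variable $z_{ij}$ for each ordered pair of distinct points:
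\begin{equation}\label{eq:two}
  \sum_{j\ne i}z_{ij}=0\quad(i\in D),
  \qquad
  z_{ij}+z_{ji}=\inv_g(i,j)\quad\bigl(\{i,j\}\in\tbinom D2\bigr).
\end{equation}
For $J\subsetneq D$, let $Z_g(J)$ be the affine space of assignments to the variables $z_{ij}$ with $i\in J$ that satisfy the first equation for $i\in J$ and the second for $i,j\in J$.

\begin{lemma}\label{lem:two}
If $J'\subseteq J\subsetneq D$, then restriction maps $Z_g(J)$ onto $Z_g(J')$; in particular $Z_g(J)\ne\emptyset$. The system \eqref{eq:two} is solvable if and only if $g$ is even, and then every element of $Z_g(J)$ extends to a solution.
\end{lemma}

\begin{proof}
It suffices to treat $J=J'\cup\{a\}$. The second equations prescribe $z_{aj}$ for $j\in J'$. Some point $j$ lies outside $J$, and $z_{aj}$ can be chosen to satisfy the first equation at $a$.

The sum of all equations in \eqref{eq:two} says that $g$ has an even number of inversions, so this condition is necessary. If it holds, extend the given assignment to $D\setminus\{a\}$ for some $a\notin J$, and define all $z_{aj}$ by the second equations. The one remaining equation is the sum of the others.
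\end{proof}

\subsection{A system modulo 3}

The group $\Gamma$ acts on the ring $\F_3[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$ by $gx_i=x_{gi}$. We identify the part of degree $j$ with the space of vectors indexed by $\binom Dj$, so that $(gb)_S=b_{g^{-1}S}$. Multiplication by $\lambda=x_1+\dots+x_d$, from degree $m-1$ to degree $m$, is the map
\[
  (\partial y)_S=\sum_{i\in S}y_{S\setminus i}\qquad\bigl(S\in\tbinom Dm\bigr).
\]
It commutes with $\Gamma$. We single out the element
\[
  c=(x_1-x_2)(x_3-x_4)\cdots(x_{d-1}-x_d).
\]

\begin{lemma}\label{lem:three}
We have $c\notin\im\partial$, and $gc\equiv\sgn(g)\,c\pmod{\im\partial}$ for every $g\in\Gamma$.
\end{lemma}

\begin{proof}
Since $(x_i+x_j)(x_i-x_j)=0$, we have $\lambda c=0$. Since $(x_i-x_j)^2=-2x_ix_j=x_ix_j$, we have $c^2=x_1\cdots x_d\ne0$. If $c=\lambda y$, then $c^2=c\lambda y=0$, a contradiction.

The subspace $\im\partial$ is $\Gamma$-invariant, so it suffices to check the congruence for adjacent transpositions. The transposition $(2i-1\ \ 2i)$ negates $c$. The remaining ones all behave like $\tau=(2\ 3)$. Write $c=(x_1-x_2)(x_3-x_4)c'$ and $\lambda_4=x_1+x_2+x_3+x_4$, and note that $\lambda c'=\lambda_4c'$. Over $\F_3$,
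\[
  (x_1-x_2)(x_3-x_4)+(x_1-x_3)(x_2-x_4)=\sum_{1\le i<j\le4}x_ix_j=-\lambda_4^2 .
\]
Hence $c+\tau c=-\lambda^2c'\in\im\partial$.
\end{proof}

\subsection{The graphs}

For a vector $b$ over $\F_3$ indexed by $\binom Dm$, we first define a coloured graph $X(b)$ that has both edges and directed arcs. It has five kinds of vertices, each with its own colour:
\begin{itemize}
  \item \emph{points} $i\in D$;
  \item \emph{parity vertices} $(i,\alpha)$, where $\alpha\in\F_2^{D\setminus i}$ and $\sum_j\alpha_j=0$;
  \item \emph{pair vertices} $(i,j,a)$, where $i\ne j$ and $a\in\F_2$;
  \item \emph{variable vertices} $(T,a)$, where $T\in\binom D{m-1}$ and $a\in\F_3$;
  \item \emph{equation vertices} $(S,\beta)$, where $S\in\binom Dm$, $\beta\in\F_3^S$, and $\sum_i\beta_i=b_S$.
\end{itemize}
The edges are
\[
  i\sim(i,j,a),\qquad
  (i,\alpha)\sim(i,j,\alpha_j),\qquad
  i\sim(T,a)\ \text{ for }i\in T,\qquad
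  (S,\beta)\sim(S\setminus i,\beta_i)\ \text{ for }i\in S,
\]
and the arcs are
\[
  (i,j,a)\to(j,i,a+\iota(i,j)),\qquad (T,a)\to(T,a+1).
\]
We partition the vertices into \emph{blocks}. The block of $i$ consists of the point $i$ and all $(i,\alpha)$. The block of $\{i,j\}$ consists of the four pair vertices over $i$ and $j$. The blocks of $T$ and $S$ consist of all $(T,a)$ and all $(S,\beta)$, respectively. We identify a block with its index, so $\Gamma$ acts on the set of blocks. Every arc lies within a block.

The graph $G(b)$, or $G_m(b)$, is the usual encoding of $X(b)$. Replace each arc $u\to v$ by a path from $u$ to $v$ whose two inner vertices have colours $6$ and $7$, in this order. Then attach $e$ leaves to each vertex of colour $e$, and forget the colours. New vertices belong to the block of the arc or vertex they come from. All vertices other than the attached leaves have degree at least two, so $G(b)$ determines $X(b)$ up to isomorphism. Conversely, an isomorphism between unions of blocks of $X(b)$ and $X(b')$ extends canonically to the corresponding blocks of $G(b)$ and $G(b')$, and we use the same symbol for the extension. The number of vertices of $G(b)$ is $2^{\Theta(m)}$ and does not depend on $b$.

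For $g\in\Gamma$ and assignments $z=(z_{ij})$ and $y=(y_T)$, define $f_{g,z,y}$ by
\begin{equation}\label{eq:map}
\begin{aligned}
  i&\mapsto gi, &
  (i,\alpha)&\mapsto(gi,\alpha') &&\text{where }\alpha'_{gj}=\alpha_j+z_{ij},\\
  (i,j,a)&\mapsto(gi,gj,a+z_{ij}), &
  (S,\beta)&\mapsto(gS,\beta') &&\text{where }\beta'_{gi}=\beta_i+y_{S\setminus i},\\
  (T,a)&\mapsto(gT,a+y_T).
\end{aligned}
\end{equation}
Given $b$ and $b'$, we attach to the blocks of $i$ and $\{i,j\}$ their equations from \eqref{eq:two}, and to the block of $S$ the equation
\begin{equation}\label{eq:three}
  (\partial y)_S=(g^{-1}b'-b)_S .
\end{equation}

\begin{proposition}\label{prop:iso}
Let $\K$ be a set of blocks. Suppose that $z$ and $y$ are defined on the variables needed in \eqref{eq:map} for these blocks, and satisfy their equations. Then $f_{g,z,y}$ is an isomorphism from the part of $X(b)$ induced by $\K$ onto the part of $X(b')$ induced by $g\K$. Every isomorphism $X(b)\to X(b')$ has this form, with $\K$ the set of all blocks.
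\end{proposition}

\begin{proof}
The first equation of \eqref{eq:two} says that $\alpha'$ has sum $0$, and \eqref{eq:three} says that $\beta'$ has sum $b'_{gS}$. So each block is mapped bijectively onto its image under $g$. The second equation of \eqref{eq:two} says that the arcs within the block of $\{i,j\}$ are preserved. The other arcs, the edges, and the non-edges are preserved directly by \eqref{eq:map}.

Conversely, an isomorphism permutes the points by some $g$. The only point adjacent to $(i,j,a)$ is $i$, and the only point adjacent to its out-neighbour is $j$. So $(i,j,a)$ is mapped to $(gi,gj,a+z_{ij})$ for some $z_{ij}$. The points adjacent to $(T,a)$ are those in $T$, and the arcs force the map on this block to be a translation by some $y_T$. Parity and equation vertices are determined by their neighbours. Hence the isomorphism is $f_{g,z,y}$, and by the previous paragraph all equations hold.
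\end{proof}

\begin{corollary}\label{cor:noniso}
The graphs $G(c)$ and $G(-c)$ are not isomorphic. Every even permutation of the points extends to an automorphism of $G(c)$.
\end{corollary}

\begin{proof}
An isomorphism $X(c)\to X(-c)$ needs an even $g$ by Lemma~\ref{lem:two}. It also needs $-g^{-1}c-c\in\im\partial$, which by Lemma~\ref{lem:three} holds only for odd $g$. For an automorphism, the second condition becomes $g^{-1}c-c\in\im\partial$, and this holds for even $g$.
\end{proof}

\section{Local consistency}\label{sec:local}

From now on, we fix $k\ge1$ and
\[
  d=2m=12\cdot16^k+8k,\qquad G=G(c),\qquad H=G(-c),\qquad t(g)=-g^{-1}c-c .
\]
Thus $t(g)$ is the right-hand side of \eqref{eq:three}. It lies in the $\Gamma$-invariant space $E=\F_3c+\im\partial$, and it lies in $\im\partial$ exactly when $g$ is odd. Everything below remains valid when $c$ and $-c$ are exchanged.

\subsection{Local solutions}

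A \emph{context} is a set $\K$ of at most $4k$ blocks. A point is \emph{marked} if it occurs in a block $i$ or $\{i,j\}$ of $\K$, and $D(\K)$ is the set of marked points. Two unmarked points are \emph{twins} if they belong to the same sets among the blocks $T$ and $S$ of $\K$. There are at least $12\cdot16^k$ unmarked points and at most $16^k$ classes of twins, so some class has at least $12$ points.

Let $W(\K)$ consist of the sets $T\in\K$ and the sets $S\setminus i$ with $i\in S\in\K$. These index the variables $y_T$ that $\K$ involves. For two disjoint transpositions $\tau,\tau'$, each of which exchanges two twins, consider the operator
\[
  \pi=(1-\tau)(1-\tau').
\]
By Lemma~\ref{lem:three}, it acts on $E/\im\partial$ as multiplication by $4=1$. So $b-\pi b\in\im\partial$ for every $b\in E$, and we can define a non-empty affine space
\begin{equation}\label{eq:Y}
  Y_b(\K)=\{\,y|_{W(\K)}:\partial y=b-\pi b\,\}.
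\end{equation}
Informally, $\pi$ moves the obstruction to a place that $\K$ cannot see. The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:Y}
For $b\in E$, the space $Y_b(\K)$ does not depend on the choice of $\tau$ and $\tau'$. Moreover:
\begin{enumerate}
  \item if $\K'\subseteq\K$, then restriction maps $Y_b(\K)$ onto $Y_b(\K')$;
  \item every $y\in Y_b(\K)$ satisfies $(\partial y)_S=b_S$ for all blocks $S\in\K$;
  \item if $b\in\im\partial$, then $Y_b(\K)=\{y|_{W(\K)}:\partial y=b\}$;
  \item $Y_{b\pm b'}(\K)=Y_b(\K)\pm Y_{b'}(\K)$ for $b'\in E$, and $Y_{-b}(\K)=-Y_b(\K)$;
  \item $gY_b(\K)=Y_{gb}(g\K)$ for all $g\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{definition}
The set of \emph{local solutions} for $g\in\Gamma$ on a context $\K$ is
\[
  L_g(\K)=Z_g(D(\K))\times Y_{t(g)}(\K).
\]
For $U\subseteq V(G)$ with $|U|\le k$, let $\K(U)$ be the set of blocks that meet $U$, and put
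\[
  \Sh(U)=\{\,f_{g,z,y}|_U: g\in\Gamma,\ (z,y)\in L_g(\K(U))\,\}.
\]
\end{definition}

By Lemmas~\ref{lem:two} and~\ref{lem:Y}, the sets $L_g(\K)$ are non-empty, restriction between them is onto, and their members satisfy the equations of all blocks in $\K$.

\begin{lemma}\label{lem:family}
$\Sh$ is a non-empty $k$-family from $G$ to $H$, and every member with fewer than $k$ vertices in its domain has the bijection property. The family $\Sh^{-1}$ is the one obtained by exchanging $c$ and $-c$ in the construction.
\end{lemma}

\begin{proof}
The members of $\Sh$ are partial isomorphisms by Proposition~\ref{prop:iso}, and they are closed under restriction because local solutions are. Let $s=f_{g,z,y}|_U$ with $|U|<k$. For each block $B$, extend $(z,y)$ to a local solution on $\K(U)\cup\{B\}$. The resulting map agrees with $s$ on $U$ and sends $B$ bijectively onto $gB$. These bijections, one for each $B$, together form the required $h$.

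Finally, the inverse of $f_{g,z,y}$ is $f_{g^{-1},z',-gy}$, where $z'_{gi,gj}=z_{ij}$. Here $z'\in Z_{g^{-1}}(D(g\K))$, since $\inv_{g^{-1}}(gi,gj)=\inv_g(i,j)$. By Lemma~\ref{lem:Y}(4) and (5), we have $-gy\in Y_{gc+c}(g\K)$, and $gc+c$ is the right-hand side of \eqref{eq:three} for $g^{-1}$ when $b=-c$ and $b'=c$. The reverse inclusion is symmetric.
\end{proof}

\subsection{The sign is not local}

The next lemma is the point of the construction.

\begin{lemma}\label{lem:switch}
Every $s\in\Sh(U)$ can be written as $f_{g,z,y}|_U$, with $(z,y)\in L_g(\K(U))$, both for an even and for an odd permutation $g$.
\end{lemma}

\begin{proof}
Let $s=f_{g,z,y}|_U$ and $\K=\K(U)$. We find a transposition $\tau$ such that $(z,y)\in L_{g\tau}(\K)$ and $f_{g\tau,z,y}|_U=s$. The image of a leaf is determined by that of its neighbour, so we may replace each leaf in $U$ by its neighbour. By Lemma~\ref{lem:Y}(4), we can write
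\[
  y=y'-y''\qquad\text{with}\quad y'\in Y_{-g^{-1}c}(\K),\quad y''\in Y_c(\K).
\]
The \emph{profile} of an unmarked point $j$ records the following for each $u\in U$:
\begin{itemize}
  \item if $u$ is a parity vertex $(i,\alpha)$, the value $\alpha_j+z_{ij}$;
  \item if $u$ lies in the block of $T$, whether $j\in T$;
  \item if $u$ is an equation vertex $(S,\beta)$, whether $j\in S$, and if so, the two values $y'_{S\setminus j}$ and $\beta_j+y_{S\setminus j}$.
\end{itemize}
There are at most $10^k$ profiles and at least $d-2k>10^k$ unmarked points. Let $\tau$ exchange two unmarked points with the same profile.

Then $\tau$ fixes every block of $\K$, and $\tau y'=y'$ on $W(\K)$. By Lemma~\ref{lem:Y}(5),
\[
  y'\in\tau Y_{-g^{-1}c}(\K)=Y_{-(g\tau)^{-1}c}(\K),
\]
and hence $y\in Y_{t(g\tau)}(\K)$. The space $Z_g(D(\K))$ depends only on the values of $g$ at marked points, so it also equals $Z_{g\tau}(D(\K))$. Thus $(z,y)\in L_{g\tau}(\K)$.

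It remains to compare $f_{g\tau,z,y}$ with $f_{g,z,y}$. They agree on marked points and on the blocks $\{i,j\}$ and $T$ of $\K$. For a parity or equation vertex in $U$, the vector $(\alpha_j+z_{ij})_j$ or $(\beta_j+y_{S\setminus j})_j$ is invariant under $\tau$. So by \eqref{eq:map} its two images agree as well.
\end{proof}

\subsection{Two primes for every partial isomorphism}

We can now present the output of local consistency as a system of affine spaces over whichever of the two fields we like.

\begin{lemma}\label{lem:affine}
Let $s\in\Sh(U)$ and $p\in\{2,3\}$. There are $g\in\Gamma$ and sets $A_\K\subseteq L_g(\K)$, one for each context $\K\supseteq\K(U)$, with the following properties. We write $f_w=f_{g,z,y}$ for $w=(z,y)$.
\begin{enumerate}
  \item Each $A_\K$ is a non-empty affine space over $\F_p$, and $A_{\K(U)}$ is a single point.
  \item For $\K'\subseteq\K$, restriction is an affine map of $A_\K$ onto $A_{\K'}$.
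  \item For $w,w'\in A_\K$, we have $f_w|_U=s$, and $f_{w'}^{-1}\circ f_w$ depends only on $w-w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=2$. By Lemma~\ref{lem:switch}, write $s=f_{g,z,y}|_U$ with $g$ odd. Then $t(g)\in\im\partial$, so by Lemma~\ref{lem:Y}(3) the assignment $y$ extends to a global solution $y^*$ of $\partial y^*=t(g)$. Let $A_\K$ consist of the pairs $(\tilde z,y^*|_{W(\K)})$ where $\tilde z\in Z_g(D(\K))$ extends $z$.

Let $p=3$. Write $s=f_{g,z,y}|_U$ with $g$ even. By Lemma~\ref{lem:two}, the assignment $z$ extends to a global solution $z^*$ of \eqref{eq:two}. Let $A_\K$ consist of the pairs formed by the restriction of $z^*$ and any $\tilde y\in Y_{t(g)}(\K)$ that extends $y$.

Items (1) and (2) follow from the surjectivity in Lemmas~\ref{lem:two} and~\ref{lem:Y}(1). For (3), note that $f_{w'}^{-1}\circ f_w$ is given by \eqref{eq:map} with the identity permutation and the shifts $w-w'$.
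\end{proof}

\begin{theorem}\label{thm:cohomological}
For every $k\ge1$, the graphs $G$ and $H$ are non-isomorphic, have $2^{2^{4k+O(1)}}$ vertices, and are not distinguished by the cohomological $k$-Weisfeiler--Leman algorithm.
\end{theorem}

\begin{proof}
The first two claims follow from Section~\ref{sec:graphs} and the choice of $m$. By Lemma~\ref{lem:family} and the symmetry between $c$ and $-c$, it remains to find a $\Z$-solution of $\Sh$ through a given $s\in\Sh(U)$.

Let $p\in\{2,3\}$, and take the spaces from Lemma~\ref{lem:affine}. For $|V|\le k$, let $r^{(p)}_V$ be the distribution of $f_w|_V$ when $w$ is uniform in $A_{\K(U)\cup\K(V)}$. It is supported on $\Sh(V)$, and its values lie in $\Z[1/p]$. An affine surjection carries the uniform distribution to the uniform distribution. Hence, as in \cite[Section~4.3]{DO24}, these distributions form a $\Z[1/p]$-solution, and it passes through $s$.

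Choose $e$ such that $2^er^{(2)}$ and $3^er^{(3)}$ are integral, and integers $u,v$ with $2^eu+3^ev=1$. Then $2^eu\,r^{(2)}+3^ev\,r^{(3)}$ is a $\Z$-solution that passes through $s$.
\end{proof}

\section{Linear algebra over the integers}\label{sec:logic}

To handle ranks and normal forms, we need invertible matrices, which uniform distributions do not provide. We therefore replace them by signed measures whose Fourier coefficients all have the same absolute value.

Fix $s\in\Sh(U)$ and $p\in\{2,3\}$, together with $g$ and the spaces $A_\K$ from Lemma~\ref{lem:affine}. A context is \emph{small} if it consists of $\K(U)$ and at most $k$ further blocks. The union of three small contexts is still a context.

\begin{lemma}\label{lem:measures}
There are functions $\mu_\K\colon A_\K\to\Z[1/p]$, one for each small context, such that:
\begin{enumerate}
  \item for small $\K'\subseteq\K$ and $w'\in A_{\K'}$, the sum of $\mu_\K$ over the extensions of $w'$ is $\mu_{\K'}(w')$;
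  \item for each translation $h$ of $A_\K$, the sum $\sum_w\mu_\K(w+h)\mu_\K(w)$ is $1$ if $h=0$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(\K,\phi)$, where $\K$ is small and $\phi\colon A_\K\to\F_p$ is affine. Call $(\K_1,\phi_1)$ and $(\K_2,\phi_2)$ equivalent if $\phi_1$ and $\phi_2$ pull back to the same function on $A_{\K_1\cup\K_2}$. Restriction is onto, so this can be tested on any larger context. Testing on the union of three contexts shows that the relation is transitive.

The group $\F_p$ acts freely on the equivalence classes by adding constants. Negation permutes the orbits of this action. For $p=2$ it is trivial. For $p=3$ it fixes only the orbit of constant functions, because $-\phi=\phi+a$ forces $\phi$ to be constant. We can therefore choose one class from each orbit so that the zero function is chosen and the choice is closed under negation.

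Let $\Phi_\K$ be the set of affine functions on $A_\K$ whose class is chosen. It contains exactly one function with each linear part. For small $\K'\subseteq\K$, the members of $\Phi_\K$ that are pulled back from $A_{\K'}$ are exactly the pull-backs of the members of $\Phi_{\K'}$. With $\zeta=\exp(2\pi\mathrm i/p)$, define
\[
  \mu_\K(w)=\frac1{|A_\K|}\sum_{\phi\in\Phi_\K}\zeta^{\phi(w)}.
\]
The sum is an integer: for $p=2$ each term is $\pm1$, and for $p=3$ the terms with $\phi\ne0$ pair up into values $\zeta^a+\zeta^{-a}\in\{2,-1\}$. So $\mu_\K$ has values in $\Z[1/p]$.

For (1), sum over a fibre of the restriction map. An affine function that is not pulled back from $A_{\K'}$ takes all values equally often on the fibre, and contributes $0$. The other terms give $\mu_{\K'}(w')$.

For (2), let $\phi^0$ denote the linear part of $\phi$. Since $\mu_\K$ is real, orthogonality of characters gives
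\[
  \sum_w\mu_\K(w+h)\mu_\K(w)
  =\frac1{|A_\K|^2}\sum_{\phi,\psi\in\Phi_\K}\sum_w\zeta^{\phi(w+h)-\psi(w)}
  =\frac1{|A_\K|}\sum_{\phi\in\Phi_\K}\zeta^{\phi^0(h)} .
\]
Every linear functional occurs exactly once as $\phi^0$, and the claim follows.
\end{proof}

Let $|U|+2\ell\le k$. Square matrices $M$ and $M'$, indexed by $V(G)^\ell$ and $V(H)^\ell$ respectively, \emph{correspond over $s$} if $M(\bar u,\bar v)=M'(s'\bar u,s'\bar v)$ for every $s'\in\Sh$ that extends $s$ and is defined on $\bar u$ and $\bar v$.

\begin{lemma}\label{lem:similar}
There is a matrix $R$, invertible over $\Z[1/p]$, such that $MR=RM'$ whenever $M$ and $M'$ correspond over $s$.
\end{lemma}

\begin{proof}
For $\bar u\in V(G)^\ell$ and $\bar u'\in V(H)^\ell$, put
\[
  R(\bar u,\bar u')=\sum_{w\in A_\K,\ f_w(\bar u)=\bar u'}\mu_\K(w),
\]
where $\K$ is any small context that contains the blocks of $\bar u$. By Lemma~\ref{lem:measures}(1), the value does not depend on $\K$.

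The entry vanishes unless the blocks of $\bar u'$ are the images under $g$ of the blocks of $\bar u$. So $R$ is a direct sum, over all $\ell$-tuples of blocks, of square matrices $\sum_w\mu_\K(w)P_w$, where $P_w$ is the permutation matrix of $f_w$ on the product of these blocks. By Lemma~\ref{lem:affine}(3), the product $P_wP_{w'}^{\mathsf T}$ depends only on $w-w'$, and it is the identity when $w=w'$. Lemma~\ref{lem:measures}(2) now gives $RR^{\mathsf T}=I$. Hence $R$ is invertible over $\Z[1/p]$.

Fix $\bar u\in V(G)^\ell$ and $\bar v'\in V(H)^\ell$. Let $\K$ consist of $\K(U)$, the blocks of $\bar u$, and the preimages under $g$ of the blocks of $\bar v'$. This context is small. For $w\in A_\K$, the restriction of $f_w$ to $U$, $\bar u$, and $f_w^{-1}\bar v'$ is a member of $\Sh$ that extends $s$. Therefore
\[
  (MR)(\bar u,\bar v')
  =\sum_w\mu_\K(w)\,M(\bar u,f_w^{-1}\bar v')
  =\sum_w\mu_\K(w)\,M'(f_w\bar u,\bar v')
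  =(RM')(\bar u,\bar v').\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:logic}
For every $k\ge1$, the non-isomorphic graphs $G$ and $H$ satisfy the same sentences of $\LA^k$.
\end{theorem}

\begin{proof}
We show by induction on $\varphi$ that
\[
  G\models\varphi(\bar a)\quad\Longleftrightarrow\quad H\models\varphi(s\bar a)
\]
for every $s\in\Sh(U)$ and every assignment $\bar a$ of the free variables of $\varphi$ in $U$. As $\Sh$ is closed under restriction, we may assume that $U$ is the set of entries of $\bar a$.

Atomic formulae are preserved by partial isomorphisms, and the Boolean cases are immediate. For a counting quantifier we have $|U|<k$, and the bijection property gives the claim.

Let $\varphi=Q\,\bar x\bar y\,(\varphi_1,\dots,\varphi_t)$, where $\bar x$ and $\bar y$ have length $\ell$. Then $|U|+2\ell\le k$. By the induction hypothesis, the matrices that $\varphi_i$ defines in $G$ and in $H$ correspond over $s$. Applying Lemma~\ref{lem:similar} for both values of $p$, we see that the two matrix families are simultaneously similar over $\Z[1/2]$ and also over $\Z[1/3]$. Every ring $\Z_{(q)}$ contains one of these two rings. So the families are locally similar, and $Q$ does not separate them.

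The theorem is the case of the empty partial isomorphism.
\end{proof}

In the corollary below, the operators may be applied to matrices indexed by tuples of vertices and numbers, they may be nested with fixed points, and they may return numbers such as ranks.

\begin{corollary}\label{cor:ptime}
The class of graphs isomorphic to $G_m(c)$ for some $m\ge4$ is decidable in polynomial time. It is not definable in any extension of \FPC{} by operators that are linear-algebraic over $\Z$.
\end{corollary}

\begin{proof}
Decidability in polynomial time is Lemma~\ref{lem:ptime}. By Lemma~\ref{lem:translation}, a sentence of such an extension is equivalent, on graphs of each size, to a sentence of $\LA^k$ for one fixed $k$. For this $k$, the graph $G$ belongs to the class and $H$ does not, by Corollary~\ref{cor:noniso} and because $m$ is the only parameter giving graphs of their size. Theorem~\ref{thm:logic} shows that the sentence cannot separate them.
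\end{proof}

\section{Conclusion}\label{sec:conclusion}

Linear algebra over $\Z$ can be examined one prime at a time, and our graphs look isomorphic at each prime for a reason supplied by another prime. We close with three directions.

\subsubsection*{The level of the hierarchy}

Each fixed subset of $D$ can halve the classes of twins, which limits our bound to $\Omega(\log\log n)$. Is level $n^{\Omega(1)}$ sometimes necessary, as it is for the ordinary Weisfeiler--Leman algorithm, or does a polylogarithmic level always suffice?

\subsubsection*{Restricted classes of graphs}

Our graphs have unbounded degree, and their automorphism groups involve large alternating groups. Can a sign be hidden in the same way in graphs of bounded degree, or in graphs with solvable automorphism groups?

\subsubsection*{Stronger operators}

Our argument does not cover operators that separate locally similar matrix families, such as a test for simultaneous similarity over $\Z$ itself. Nor does it address operators on permutation groups, such as the group order operator of Dahan \cite{Dah25}. The graphs $G_m(\pm c)$ are a test case for such logics.

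\appendix

\section{Proof of Lemma~\ref{lem:Y}}\label{app:local}

We first observe that
\begin{equation}\label{eq:vanish}
  (\pi y)|_{W(\K)}=0\qquad\text{for every }y .
\end{equation}
Indeed, a set $T\in W(\K)$ differs in at most one point from a set fixed by both $\tau$ and $\tau'$. The two transpositions are disjoint, so one of them, say $\tau$, fixes $T$. It then also fixes $\tau'T$, and the four terms of
\[
  (\pi y)_T=y_T-y_{\tau T}-y_{\tau'T}+y_{\tau\tau'T}
\]
cancel in pairs.

For any choice of $\pi$, the set \eqref{eq:Y} is a coset of $N=(\ker\partial)|_{W(\K)}$. Let $\pi$ and $\pi'$ be two choices, and suppose first that they use disjoint sets of points. Then they commute with each other and with $\partial$. If $\partial y=b-\pi b$ and $\partial y'=b-\pi'b$, then
\[
  \partial(y+\pi y')=b-\pi\pi'b=\partial(y'+\pi'y).
\]
By \eqref{eq:vanish}, the vectors $y+\pi y'$ and $y'+\pi'y$ restrict on $W(\K)$ to $y$ and $y'$ respectively. So these restrictions lie in the same coset of $N$, and $\pi$ and $\pi'$ define the same set. Two arbitrary choices use at most eight points, and a class of twelve twins provides a third choice disjoint from both. This proves that $Y_b(\K)$ is well defined.

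For (1), twins for $\K$ are twins for $\K'$, so the same $\pi$ defines both spaces. For (2), a block $S\in\K$ is fixed by $\tau$ and $\tau'$, so $(\pi b)_S=0$. For (3), if $\partial y=b$, then $\partial(y-\pi y)=b-\pi b$, and $y-\pi y$ agrees with $y$ on $W(\K)$ by \eqref{eq:vanish}. Both sets in (3) are cosets of $N$, so they are equal. Item (4) holds because \eqref{eq:Y} is linear in $b$ for fixed $\pi$. For (5), the operator $g\pi g^{-1}$ is a valid choice for the context $g\K$. \qed

\section{Polynomial time and fixed points}\label{app:ptime}

\begin{lemma}\label{lem:ptime}
It can be decided in polynomial time whether a given graph is isomorphic to $G_m(c)$ for some $m\ge4$.
\end{lemma}

\begin{proof}
The algorithm rejects whenever one of the steps below cannot be carried out, and it accepts only after verifying an explicit isomorphism. It therefore suffices to show that it accepts the graphs in the class.

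Read off the colours and arcs of the input, and let $2m$ be the number of points. Check that the input has as many vertices as $G_m(c)$. After this check, $X(c)$ can be constructed in polynomial time. Number the points arbitrarily. As in the proof of Proposition~\ref{prop:iso}, this determines the block of every vertex. Label the two pair vertices over each ordered pair by $\F_2$, and label each directed triangle by $\F_3$ along its arcs.

With these labels, the input has the form described in Section~\ref{sec:graphs}, except that the constants in the sum conditions and in the arcs between pair vertices may differ. Each constant can be read from one vertex or arc of its block. The isomorphisms from $X(c)$ to the input that induce a given bijection on points are therefore the solutions of a linear system over $\F_2$ together with a linear system over $\F_3$. Both systems have polynomial size.

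By Corollary~\ref{cor:noniso}, if one bijection on points extends to an isomorphism, then so does every bijection of the same parity. It suffices to solve the systems for two bijections that differ by a transposition, and to verify the resulting map.
\end{proof}

\begin{lemma}\label{lem:translation}
For each sentence $\psi$ of an extension of \FPC{} by operators that are linear-algebraic over $\Z$, there is $k$ such that, for every $n$, the sentence $\psi$ is equivalent on graphs with $n$ vertices to a sentence of $\LA^k$.
\end{lemma}

\begin{proof}
This is the standard translation of \FPC{} into counting logic \cite{Ott97}, as extended to operators over fields in \cite{DGP19}. Once $n$ is fixed, number variables have a fixed finite range and can be replaced by their values. Quantification over numbers then becomes a Boolean combination, and counting is expressed by counting quantifiers. Every fixed point is reached after a number of stages bounded in terms of $n$. By reusing variables, each stage is defined with a number of vertex variables that depends only on $\psi$.

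It remains to treat the new operators. A matrix indexed by tuples of vertices and numbers is a block matrix, and its blocks are indexed by tuples of vertices only. If $R$ conjugates all blocks to their counterparts, then $R\otimes I$ conjugates the whole matrix. So a linear-algebraic property of the original family is a linear-algebraic property of the family of all its blocks, and is available as a quantifier of $\LA^k$. An operator that returns a number is handled by one such property for each possible value.
\end{proof}

\end{document}
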